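\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Jac}{\operatorname{Jac}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Improbability results for non-collision singularities with six particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first of Simon's fifteen problems asks whether almost every solution of the Newtonian $n$-body problem exists for all time. The improbability results for non-collision singularities in the literature require the diverging subsystems to consist of four particles. We consider six particles with arbitrary masses in $\R^3$, without any assumption on how they group into clusters, and prove that the following sets of initial conditions have measure zero:
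\begin{itemize}
\item the singularities for which, for some $\gamma<3$, the size of the system is $O((T^+-t)^{-\gamma})$ along a sequence of times tending to the escape time $T^+$;
\item the singularities, of any growth rate, whose particles remain at bounded distance from a line, as in Xia's example.
\end{itemize}
The proof isolates a single close encounter at top speed and estimates the volume of the states from which the clusters do not fly apart freely. Six-body singularities outside both classes remain open.
\end{abstract}

\section{Introduction}

Painlev\'e's question whether gravitating point masses can reach infinity in finite time has a positive answer. It is not known whether this happens with probability zero. We first fix the setting.

For masses $m_1,\dots,m_n>0$, positions $q_i\in\R^3$ and momenta $p_i=m_i\dot q_i$, the Hamilton function is
\begin{align}\label{eq:H}
H=K+V,\qquad K=\sum_{i=1}^n\frac{|p_i|^2}{2m_i},\qquad V=-\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
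\end{align}
It is defined on the \textbf{phase space} $P$ of all $(q,p)$ with pairwise distinct positions. Its flow $\Phi$ preserves Lebesgue measure, $H$, and the angular momentum $L=\sum_i q_i\wedge p_i$. The forward solution with initial condition $x\in P$ exists on a maximal interval $[0,T^+(x))$. We measure the size of a configuration by $\|q\|:=(\sum_i m_i|q_i|^2)^{1/2}$.

\begin{definition}[Singularities]
The set of \textbf{singularities} is $\Sing:=\{x\in P\mid T^+(x)<\infty\}$. A singularity is a \textbf{collision} if $q(t)$ converges as $t\uparrow T^+$, and a \textbf{non-collision singularity} if $\|q(t)\|\to\infty$. A subset of $P$ is \textbf{improbable} if it lies in a Lebesgue null set.
\end{definition}

Non-collision singularities were constructed by Xia \cite{Xia} for five particles in space, by Gerver \cite{Ger} for many particles in the plane, and by Xue \cite{Xue} and Gerver, Huang and Xue \cite{GHX} for four particles in the plane. Simon \cite{Sim} asked for a proof that $\Sing$ is improbable. Collisions are improbable for every $n$ \cite{Saa1,FK2}. The full statement was proved for $n=4$ by Saari \cite{Saa2}; see also Knauf \cite{Kna}.

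The work closest to ours is that of Quaschner \cite{Qua}. He allows any $n$, provided that each diverging subsystem has exactly four particles and that these subsystems have different asymptotic directions. These four-particle arguments rest on a description of the whole orbit: a messenger shuttles between two outer clusters, and the motion aligns with a line. For six particles no such description is available. Our main theorem does not need one.

\begin{theorem}[Improbability result for six particles]\label{thm}
Consider \eqref{eq:H} with $n=6$ and arbitrary masses. The set of all $x\in\Sing$ that satisfy at least one of the following conditions is improbable.
\begin{enumerate}[(i)]
\item For some $\gamma<3$ one has $\liminf_{t\uparrow T^+}(T^+-t)^{\gamma}\,\|q(t)\|<\infty$.
\item For some line $g\subset\R^3$ one has $\sup_{0\le t<T^+}\max_i\operatorname{dist}(q_i(t),g)<\infty$.
\end{enumerate}
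\end{theorem}

All six particles may take part in the singularity, and they may form and dissolve binaries and larger clusters in any order. The theorem does not settle Simon's problem for $n=6$. It reduces that problem to orbits which leave every tube around every line and whose moment of inertia eventually exceeds $(T^+-t)^{-6+\varepsilon}$ for every $\varepsilon>0$. Remark~\ref{rem:end} explains what is missing.

The idea is as follows. A system of size $R$ that contains clusters of speed $v$ for much longer than $R/v$ must have a close encounter at a speed comparable to $v$. Either the encounter involves so many particles that it is negligible, or the system consists of a tight binary and four single particles. In the second case the five clusters move almost freely afterwards, unless one of finitely many explicit inequalities holds. These inequalities also cover orbits on which a weak deflection by one cluster steers another into its next encounter. If about a time $\sigma\ge R/v$ remains, the flux of the states that satisfy one of them is essentially at most $R^3v^{-2}\sigma\le R\sigma^3$. This gives the exponent $3$.

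Section~\ref{sec:pre} collects the tools. Section~\ref{sec:enc} finds the encounters, and Section~\ref{sec:after} studies the motion after them. In Section~\ref{sec:surf} we estimate the volumes and prove Theorem~\ref{thm}.

\paragraph{Some Notation.}
The letters $c$ and $C$ denote positive constants whose values may change. At first they depend only on the masses. A large parameter $\kappa$, depending only on the masses, is fixed in Lemma~\ref{lem:sep}. From then on constants may also depend on $\kappa$, on the bound $A$ in \eqref{eq:A}, and on fixed exponents. The speed $v$ is always large in terms of these quantities, and $o(\cdot)$ refers to $v\to\infty$, uniformly in everything else. We write $q_{ij}:=q_i-q_j$.

\section{Preliminaries}\label{sec:pre}

\subsection{Center of Mass and Cluster Coordinates}

Conditions (i) and (ii) are Galilei invariant, since $T^+$ is finite and we may assume $\gamma>0$. By Fubini's theorem it suffices to work on the subspace $\sum m_iq_i=\sum p_i=0$, with its Lebesgue measure $\vol$. By countable exhaustion we may fix $A\in\N$ and consider only orbits with
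\begin{align}\label{eq:A}
|H|\le A,\qquad |L|\le A,\qquad T^+\le A .
\end{align}
In case (ii) the center of mass stays at bounded distance from $g$. So we may also assume that $g$ passes through the origin and that the supremum in (ii) is at most $A$.

A \textbf{cluster} is a set of particles. Its position and velocity are those of its center of mass. For a partition into clusters, $K$, $L$ and $J:=\frac12\|q\|^2$ split into an external part (superscript $E$), computed from the centers of mass, and an internal part (superscript $I$). A pair $D=\{i,j\}$ with relative position $\xi=q_{ij}$ has the internal energy
\[
E_D:=\frac{m_im_j}{2(m_i+m_j)}|\dot\xi|^2-\frac{m_im_j}{|\xi|}.
\]

\subsection{The Poincar\'e Surface Method}

Fleischer and Knauf \cite{FK1} prove improbability by means of hypersurfaces of small area that the orbits have to cross. We use an elementary variant with thickened surfaces, in which volume divided by time of stay replaces area.

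\begin{lemma}[Thickened Poincar\'e surfaces]\label{lem:BC}
Let $(\Omega_k)$ be a countable family of measurable sets, and let $\tau_k>0$ satisfy $\sum_k\vol(\Omega_k)/\tau_k<\infty$. Then almost no $x$ with $T^+(x)\le A$ has a forward orbit that spends at least the time $\tau_k$ in $\Omega_k$ for infinitely many $k$.
\end{lemma}

\begin{proof}
By Liouville's theorem,
\[
\int\int_0^{\min(A,T^+(x))}\mathbf 1_{\Omega_k}(\Phi(t,x))\,dt\,dx\le A\vol(\Omega_k).
\]
Apply Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\subsection{Classical Results}

We quote two theorems, both valid for every $n$.
\begin{itemize}
\item Every singularity is a collision or a non-collision singularity (von Zeipel; see \cite{McG}).
\item The set of collisions is improbable (Saari \cite{Saa1}; see also \cite{FK2}).
\end{itemize}
So only non-collision singularities need to be considered. Along these, $\dot J$ is unbounded above, and $\ddot J=K+H\ge-A$. Hence $\dot J\to\infty$, and
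\begin{align}\label{eq:mono}
\|q(t)\|=\max_{0\le s\le t}\|q(s)\|\qquad\text{for all $t$ close to $T^+$.}
\end{align}

\section{Considerations of fast encounters}\label{sec:enc}

Instantaneous velocities can be arbitrarily large inside an eccentric binary. We therefore measure speed by displacements.

\begin{definition}[Speed of an interval]
Let $I\subset[0,T^+)$ be a compact interval. Let $h>0$ be the smallest number such that $|q_i(t+h)-q_i(t)|\ge\kappa h^{2/3}$ for some $i$ and some $[t,t+h]\subset I$. If there is any such number, then there is a smallest one, because $q$ is Lipschitz on $I$. The \textbf{speed} of $I$ is $v(I):=\kappa h^{-1/3}$. With any speed $v$ we associate the time and the length
\[
h=\kappa^3v^{-3},\qquad \ell=vh=\kappa^3v^{-2}.
\]
\end{definition}

For $v=v(I)$, minimality gives
\begin{align}\label{eq:holder}
|q_i(t)-q_i(t')|\le\ell\,\big(|t-t'|/h\big)^{2/3}\qquad(t,t'\in I,\ |t-t'|\le h).
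\end{align}
If some particle is displaced by $d\ge1$ on a subinterval of length at most $\sigma$, and $d/\sigma$ is large, then $v(I)$ is defined and
\begin{align}\label{eq:vlow}
v(I)\ge d/(2\sigma).
\end{align}
Indeed, put $h_0=(\kappa\sigma/d)^3$. If the subinterval is shorter than $h_0$, it satisfies the inequality in the definition. Otherwise cut it into equal pieces with length in $[h_0,2h_0]$; one of these satisfies it.

\begin{lemma}[Fast particles have to meet]\label{lem:meet}
There is an absolute constant $\varepsilon_0>0$ with the following property for large $\kappa$. Let $v=v(I)$, and suppose that
\begin{align}\label{eq:long}
\varepsilon_0v\,(|I|-h)>4\max_{t\in I}\max_i|q_i(t)|.
\end{align}
Then there are $i\ne j$ and $[t,t+h]\subset I$ with
\[
|q_{ij}(t)|\le10\ell,\qquad |q_{ij}(t+h)-q_{ij}(t)|\ge\varepsilon_0\ell .
\]
\end{lemma}

\begin{proof}
Put $N_1=1$, $N_k=(10N_{k-1})^{16}$, $\varepsilon_0=1/N_6$ and $u=\varepsilon_0v$. On $I':=\{t\mid[t,t+h]\subset I\}$ define $\bar q_i(t)=h^{-1}\int_t^{t+h}q_i$ and $u_i=\dot{\bar q}_i$. Suppose that the conclusion fails. Then $|u_i(t)-u_j(t)|\ge u$ implies $|q_{ij}(t)|>10\ell$.

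Call a cluster $G$ \emph{separated} on an interval $I''\subset I'$ if for all $i\in G$ and $j\notin G$ there is a unit vector $e$ with $\langle e,u_i-u_j\rangle\ge u$ on $I''$. For such $i,j$ and $t\in I''$, \eqref{eq:holder} gives $|\bar q_{ij}(t)|\ge8\ell$, and $|q_{ij}|\ge\frac34|\bar q_{ij}(t)|$ on $[t,t+h]$. Moreover, $\langle e,\bar q_{ij}\rangle$ increases at rate at least $u$. So the mass-weighted mean of the $u_i$, $i\in G$, varies on $I''$ by at most
\begin{align}\label{eq:mean}
C\sum_{i\in G,\,j\notin G}\int_{I''}|\bar q_{ij}|^{-2}\,dt\le\frac{C}{\ell u}=\frac{Cu}{\kappa^3\varepsilon_0^2}\le u .
\end{align}

Let $\Delta_G(t)$ be the diameter of $\{u_i(t)\mid i\in G\}$. We prove the following by induction on $k$.

\emph{Claim.} Let $G$ be separated on $I''$, with $|G|\le k$, and let $\Delta_G(t')\ge N_ku$ for some $t'\in I''$. Then there are $i,j\in G$ and a unit vector $e$ with $\langle e,u_i-u_j\rangle\ge\Delta_G(t')/N_k$ on all of $I''$.

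The claim implies that every separated $G$ with $|G|\le k$ satisfies
\begin{align}\label{eq:diam}
\Delta_G(t')\le N_k\max(\Delta_G(t),u)\qquad(t,t'\in I'').
\end{align}
For $k=1$ the claim is empty. Let $k>1$ and $N=N_{k-1}$. There are at most $15$ distances between the points $u_i(t')$. Hence for one of the numbers $d=\Delta_G(t')(10N)^{-m}$, $1\le m\le16$, no distance lies in $(d,10Nd)$. So $G$ splits into at least two blocks whose velocities at time $t'$ have diameters at most $d$ and mutual distances at least $10Nd$. Note that $d\ge\Delta_G(t')/N_k\ge u$.

Consider the maximal subinterval around $t'$ on which $|u_i(t)-u_i(t')|\le4Nd$ for all $i\in G$. There each pair from different blocks satisfies $\langle e,u_i-u_j\rangle\ge2Nd$ for a fixed unit vector $e$. In particular, every block is separated. Applying \eqref{eq:mean} and \eqref{eq:diam} to the blocks, we get
\[
|u_i(t)-u_i(t')|\le Nd+u+d\le3Nd .
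\]
So the subinterval is all of $I''$, and the claim follows.

The set of all six particles is separated on $I'$. At some time one of the $u_i$ has length $v$, and their weighted mean is zero. So their diameter is then at least $v=N_6u$. By the claim, some $\bar q_{ij}$ is displaced by at least $u|I'|$. This contradicts \eqref{eq:long}.
\end{proof}

\begin{definition}[Crowded states and encounters]\label{def:enc}
Let $a\in(0,1)$, and let $v$ be a speed.
\begin{enumerate}[(i)]
\item A state is \textbf{crowded} if $K\le v^2/a$ and there are three pairs $\{i,j\}$, not forming a triangle, with $|q_{ij}|\le\ell/a$.
\item Consider a partition into a pair $D$, the \textbf{binary}, and four single particles. Name the five clusters $+,-,1,2,3$ in any order. Let $Q_i$ and $M_i$ be their positions and masses, and put $z:=Q_+-Q_-$. The state is an \textbf{encounter} if, for some such labelling,
\[
E_D\le-av^2,\quad |\dot Q_i|\le v/a,\quad |Q_i-Q_j|\ge a\ell\ \ (i\neq j),\quad |z|\le\ell/a,\quad|\dot z|\ge av .
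\]
\end{enumerate}
\end{definition}

\begin{proposition}[Existence of encounters]\label{prop:enc}
There is an $a\in(0,1)$, depending only on the masses, with the following property for large $\kappa$. Let $v(I)$ be large, let $I$ satisfy \eqref{eq:long}, and let $v$ be the power of two with $v(I)\le v<2v(I)$. Then within $I$ the orbit is crowded for a total time of at least $h/2$, or it passes through an encounter.
\end{proposition}

\begin{proof}
We argue with $v=v(I)$; rounding to a power of two only changes $a$. Take $t,i,j$ from Lemma~\ref{lem:meet}. Join two particles if their distance at time $t$ is at most $10\ell$, and call the connected components groups. On $[t,t+h]$ the groups have diameters at most $60\ell$ and mutual distances at least $8\ell$.

Suppose that at some time in $[t,t+h]$ the particles of a cluster have distance at least $c\ell$ from all others. Then the cluster has speed at most $Cv$ at that time. Indeed, by \eqref{eq:holder} half of this distance persists on an interval of length $c'h$. On that interval the velocity changes by at most $Ch\ell^{-2}=Cv\kappa^{-3}$, while the displacement is at most $\ell$.

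\emph{At most three groups.} There are three short pairs as in Definition~\ref{def:enc}. For the partition into groups we have $K^E\le Cv^2$ and $J^I\le C\ell^2$. Hence
\[
\ddot J^I=K-2K^E+H+O(1/\ell)\ge K-Cv^2 .
\]
Multiply by $\phi(s)=(s-t)(t+h-s)$ and integrate by parts twice. This gives $\int_t^{t+h}\phi K\le Cv^2h^3$. So for small $a$ we have $K\le v^2/a$ on at least half of the interval.

\emph{At least four groups.} The nontrivial groups are one pair, two pairs, or one triple. At one endpoint of $[t,t+h]$ we have $|q_{ij}|\ge\varepsilon_0\ell/2$. So there is a subinterval $I_1$ on which $|q_{ij}|\ge\varepsilon_0\ell/4$ and on which $q_{ij}$ is displaced by $\varepsilon_0\ell/4$.

Suppose that $\{i,j\}$ is a group. Put $z=q_{ij}$, and choose a time in $I_1$ with $|\dot z|\ge cv$. All terms of $V$, except possibly that of a second pair $D$, are $O(1/\ell)=O(v^2\kappa^{-3})$. By conservation of energy the second pair exists, and $E_D\le-cv^2$.

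Suppose that $i,j$ belong to a triple. By \eqref{eq:holder} we can cut $I_1$ into a bounded number of pieces on which no particle moves by more than $\varepsilon_0\ell/100$. On one piece $I_2$ the vector $q_{ij}$ is displaced by at least $c\ell$. Let $D$ be the closest pair of the triple at the start of $I_2$. Throughout $I_2$, the third particle has distance at least $\varepsilon_0\ell/10$ from both members of $D$. Let $\xi$ be the relative position in $D$, and let $z$ be the position of the third particle relative to $D$. One of $\xi$ and $z$ is displaced by at least $c\ell$.

If it were $\xi$, then as above there would be a time with $|\xi|\ge c\ell$ and $|\dot\xi|\ge cv$. At that time $K\ge cv^2$ and $|V|\le Cv^2\kappa^{-3}$, which is impossible. So $|\dot z|\ge cv$ at some time in $I_2$, and conservation of energy again gives $E_D\le-cv^2$.

In both cases the diameter of $D$ is at most $Cv^{-2}=C\ell\kappa^{-3}$. The five clusters therefore have mutual distances at least $c\ell$, and speeds at most $Cv$. This is an encounter.
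\end{proof}

\section{Considerations of the motion after an encounter}\label{sec:after}

We compare the motion of the clusters with straight lines, in the spirit of the kinematic models of \cite{Kna,KQ}. Fix a time horizon $\theta\in[v^{-1},1]$, and put
\[
r:=\theta^{1/3}/v,\qquad\lambda:=(\log v)^2 .
\]
Then $\ell=o(r)$, $r=o(1)$ and $r/v=o(\theta)$. Throughout this section we consider a solution which, within the next $2\theta$ units of time, can cease to exist only by becoming unbounded. Bounds on the positions then imply existence.

Suppose that $E_D\le-av^2/2$ and that the five clusters have mutual distances at least $a\ell/2$. Then
\begin{align}\label{eq:bin}
|\xi|\le Cv^{-2},\qquad|\dot\xi|^2\le C/|\xi|,\qquad|\dot E_D|\le\frac Cv\sum_{i\ne j}|Q_i-Q_j|^{-3}.
\end{align}
The last bound holds because the tidal acceleration of $\xi$ by a particle at distance $d$ is $O(|\xi|d^{-3})$, and $|\xi||\dot\xi|\le C/v$. The binary has no dipole moment about its center of mass. So the force between two clusters at distance $d$ equals that between point masses, up to an error $O(v^{-4}d^{-4})$.

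\subsection{Separation of the Two Fast Clusters}

\begin{lemma}[Separation]\label{lem:sep}
For large $\kappa$ there is a constant $C_0=C_0(\kappa)$ with the following property. Call a labelled state \textbf{outgoing} if
\begin{gather*}
E_D\le-av^2/2,\qquad|\dot Q_i|\le2v/a,\qquad a\ell/2\le|z|\le2r,\\
|\dot z|\ge av/2,\qquad\langle z,\dot z\rangle\ge0,\qquad|z\wedge\dot z|\le C_0/v .
\end{gather*}
Within a time $Cr/v$ after an encounter with $\langle z,\dot z\rangle\ge0$, one of the following occurs.
\begin{enumerate}[(a)]
\item For a time at least $c\ell/v$ the state is outgoing, $|z|\le C\ell$, and some pair of clusters other than $\{+,-\}$ has distance at most $Cr$.
\item For a time at least $cr/v$ the state is outgoing and $|z|\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the encounter take place at time $0$. If some pair other than $\{+,-\}$ then has distance at most $17r/a^2$, put $s_1=a^2\ell/(8v)$. Otherwise put $s_1=4r/(av)$.

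Follow the solution on $[0,s_1]$ as long as $E_D\le-av^2/2$ and every cluster velocity is within $av/4$ of its initial value. Then $|z(s)|\ge\frac a2\max(\ell,vs)$. The other distances are at least $a\ell/2$ in the first case and at least $r$ in the second. Hence the velocities change by at most $C/(\ell v)=Cv\kappa^{-3}$. By \eqref{eq:bin}, $E_D$ changes by at most $Cv^2\kappa^{-6}$. For large $\kappa$ the assumptions therefore persist up to $s_1$. Furthermore,
\[
\tfrac{d}{ds}\langle z,\dot z\rangle\ge|\dot z|^2-C/\ell>0 .
\]

In the first case $|z|\le C\ell$, so $|z\wedge\dot z|\le C\kappa^3/v$, and (a) holds. In the second case $|z|$ increases through $[r,2r]$ at speed at most $Cv$. The point-mass force between $+$ and $-$ exerts no torque, so
\[
|z\wedge\dot z|\le C\ell v+C\int_0^{s_1}\big(|z|r^{-2}+v^{-4}|z|^{-3}\big)\,ds\le C\kappa^3/v .
\]
This gives (b).
\end{proof}

\subsection{Asymptotic Data}

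Consider an outgoing state at time $0$. Let $z^K$ be the solution of the Kepler problem for the masses $M_\pm$ with initial values $(z,\dot z)$. As in the last proof, $|z^K(s)|\ge c(|z|+vs)$. So $w:=\lim_{s\to\infty}\dot z^K(s)$ exists, $cv\le|w|\le Cv$, and
\[
|\dot z^K(s)-w|\le\frac{C}{v(|z|+vs)} .
\]
In particular $|z\wedge w|\le C/v$. With $s_0:=\langle z,w\rangle/|w|^2$ we obtain $|s_0|\le Cr/v$ and
\begin{align}\label{eq:kep}
|z^K(s)-(s+s_0)w|\le Cv^{-2}\log v\qquad(0\le s\le1).
\end{align}
If $|z|\ge r$, then $s_0\ge cr/v$.

\begin{definition}[Asymptotic data]
Let $O$ be the center of mass of the clusters $+$ and $-$. The \textbf{data} $(X,W,w)\in\R^9\times\R^9\times\R^3$ of an outgoing state consist of $w$ and
\[
W_j:=\dot Q_j-\dot O,\qquad X_j:=Q_j-O-s_0W_j\qquad(j=1,2,3).
\]
We also put $X_\pm:=0$ and $W_\pm:=\pm M_\mp w/(M_++M_-)$. The following are functions of the data.
\begin{enumerate}[(i)]
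\item $\cL$ is the angular momentum, about their center of mass, of five points with masses $M_i$, positions $X_i$ and velocities $W_i$.
\item The nine pairs $f=\{i,j\}$ of clusters other than $o:=\{+,-\}$ are called \textbf{ordinary}. For these, $X_f:=X_i-X_j$, $W_f:=W_i-W_j$, $L_f:=|X_f\wedge W_f|$ and $\omega_f:=L_f/|X_f|$, with $\omega_f:=0$ if $X_f=0$.
\item $\omega_o$ is the length of the component of $w$ orthogonal to the first longest vector among $X_1,X_2,X_3$.
\item $\beta:=\max_{j,k}|X_j\wedge X_k|$.
\end{enumerate}
Two different ordinary pairs are \textbf{adjacent} if they share a cluster or if both meet $o$. The data are \textbf{critical} if
\begin{align}
|X_f|\,|W_f|\,L_f^2&\le\lambda^3\theta&&\text{for some ordinary pair $f$, or}\label{eq:C1}\\
L_e\,\omega_f&\le\lambda&&\text{for some adjacent pairs $e,f$.}\label{eq:C2}
\end{align}
\end{definition}

Condition \eqref{eq:C1} covers a strong interaction within the pair $f$. Condition \eqref{eq:C2} covers a deflection within $e$ that is large enough to bring the pair $f$ together.

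In case (a) of Lemma~\ref{lem:sep} the data are critical, because some $|X_f|$ is at most $Cr$ and $r^3v^3=\theta$. Also, $L-\cL$ consists of multiples of $\xi\wedge\dot\xi$ and $z\wedge\dot z$. Hence $|\cL|\le A+1$.

\subsection{Free Flight}

For an ordinary pair $f$ put
\[
d_f(s):=|X_f+sW_f|,\qquad\delta_f(s):=\int_0^s\frac{s-s'}{d_f(s')^2}\,ds'.
\]
The function $\delta_f(s)/s$ is nondecreasing. Since $\int_\R d_f^{-2}=\pi/L_f$, we have
\begin{align}\label{eq:delta}
\delta_f(s)\le\pi s/L_f .
\end{align}

\begin{lemma}[Estimates along the lines]\label{lem:lines}
Let the data be non-critical, let $f$ be ordinary, and let $0\le s\le\theta$. Then
\[
d_f(s)\ge\lambda v^{-2},\qquad\int_0^\theta d_f^{-2}=o(v),\qquad\delta_e(s)=o(d_f(s)),
\]
where $e$ is equal or adjacent to $f$.
\end{lemma}

\begin{proof}
If $d_f(s)<\lambda v^{-2}$, then $L_f\le C\lambda/v$ and $|X_f|\le Cv\theta$. This implies \eqref{eq:C1}.

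For adjacent pairs, the component orthogonal to $X_f$ gives $d_f(s)\ge s\omega_f$. By \eqref{eq:delta} and the failure of \eqref{eq:C2}, $\delta_e(s)\le\pi d_f(s)/\lambda$.

It remains to bound the integral and $\delta_f$. If $d_f\ge(\lambda\theta^2)^{1/3}$ on $[0,\theta]$, then the integral is at most $\theta^{-1/3}=o(v)$, and $\delta_f\le d_f/\lambda$.

Otherwise $|X_f|\le2\theta|W_f|$ or $|X_f|\le2(\lambda\theta^2)^{1/3}$. We claim that then $L_f|W_f|\ge\lambda$. Suppose not. In the first case the left side of \eqref{eq:C1} is at most $2\lambda^2\theta$. In the second case we use $L_f^2\le|X_f||W_f|L_f\le\lambda|X_f|$ to bound it by $(\lambda|X_f|)^{3/2}\le3\lambda^2\theta$. Both are impossible for non-critical data.

So the integral is at most $\pi|W_f|/\lambda=o(v)$. From $|W_f|(s-s')\le d_f(s)+d_f(s')$ and $d_f\ge L_f/|W_f|$ we get
\[
\delta_f(s)\le\frac{\pi d_f(s)}{L_f|W_f|}+\frac{2}{|W_f|^2}\operatorname{arsinh}\frac{\theta|W_f|^2}{L_f}\le\frac{C\log v}{\lambda}\,d_f(s).\qedhere
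\]
\end{proof}

\begin{proposition}[Free flight]\label{prop:free}
Consider an outgoing state with $|z|\ge r$ and non-critical data. Set the clock so that this state is attained at time $s_0$. Then the solution exists on $[s_0,\theta]$. On this interval $|z(s)|\ge cvs$, and every ordinary pair $f=\{i,j\}$ satisfies
\begin{align}\label{eq:dev}
|Q_i(s)-Q_j(s)-X_f-sW_f|\le C\sum_e\delta_e(s)+Cv^{-2}\log v ,
\end{align}
where $e$ runs over $f$ and the pairs adjacent to $f$.
\end{proposition}

\begin{proof}
We shift the time in $z^K$ as well, so that $|z^K(s)|\ge cvs$. Follow the solution on $[s_0,\theta]$ as long as
\begin{align}\label{eq:boot}
E_D\le-av^2/4,\qquad|z-z^K|\le|z^K|/2,\qquad|Q_i-Q_j|\ge d_{\{i,j\}}/2
\end{align}
for all ordinary pairs. These inequalities are strict at $s_0$, by \eqref{eq:kep} and Lemma~\ref{lem:lines}. While they hold, \eqref{eq:bin} and the force estimate after it remain valid with other constants.

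A cluster $j\in\{1,2,3\}$ then deviates from its initial uniform motion by at most $C\sum_{e\ni j}\delta_e$. Let $\sum'$ denote the sum over the ordinary pairs that meet $o$. The point $O$ deviates from uniform motion by at most $C\sum'\delta_e$. Moreover,
\[
|\ddot z-\ddot z^K|\le C\sum\nolimits'd_e^{-2}+Cv^{-4}(vs)^{-4}+C(vs)^{-3}|z-z^K| .
\]
The integral of the middle term over $s\ge s_0$ is at most $Cv^{-5}r^{-3}=Cv^{-2}/\theta$. Put
\[
\Gamma(s):=\sum\nolimits'\delta_e(s)+v^{-2}s/\theta,\qquad N:=\sup|z-z^K|/\Gamma .
\]
We integrate twice and use that $\Gamma(s)/s$ is nondecreasing:
\[
|z-z^K|(s)\le C\Gamma(s)+CN\Gamma(s)\int_{s_0}^s\frac{s'\,ds'}{(vs')^3}\le\Big(C+\frac{CN}{v^2r}\Big)\Gamma(s).
\]
Since $v^2r\to\infty$, it follows that $N\le C$. Together with \eqref{eq:kep} this gives \eqref{eq:dev}.

By Lemma~\ref{lem:lines}, the right side of \eqref{eq:dev} is $o(d_f(s))$, and $\Gamma(s)=o(vs)$. By the same lemma and \eqref{eq:bin}, $E_D$ changes by at most
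\[
\frac Cv\Big(\frac{v^2}{\lambda}\,o(v)+\frac1{vr^2}\Big)=o(v^2).
\]
So the inequalities \eqref{eq:boot} stay strict and the positions stay bounded. Hence the estimates hold up to time $\theta$.
\end{proof}

\begin{corollary}[Motion near a line]\label{cor:line}
Suppose that all particles stay within distance $A$ of a line through the origin. Consider an outgoing state with $|X|\le Cv$. Then $\beta\le Cv$. If moreover $|z|\ge r$ and the data are non-critical, then
\begin{align}\label{eq:L1}
L_e\,\omega_o\,\beta\le Cv\qquad\text{for some ordinary pair $e$,}
\end{align}
or the components orthogonal to the line satisfy
\begin{align}\label{eq:L2}
|X^\perp|\le C,\qquad|W^\perp|+|w^\perp|\le C/\theta .
\end{align}
\end{corollary}

\begin{proof}
Since $v|s_0|\le Cr$, we have $|X^\perp|\le C$. Hence $\beta\le C|X|$.

For the second statement let $s_*$ be the largest $s\le\theta$ such that $\delta_e(s)\le1$ for all ordinary $e$. Lemma~\ref{lem:lines} gives $\delta_e(s)\le vs$, so $s_*\ge1/v\ge s_0$. By \eqref{eq:dev} at time $s_*$ we have $|W_f^\perp|\le C/s_*$ for all ordinary $f$. Therefore $|W^\perp|+|w^\perp|\le C/s_*$.

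If $s_*=\theta$, this is \eqref{eq:L2}. Otherwise $\delta_e(s_*)=1$ for some $e$, and $L_e\le\pi s_*$ by \eqref{eq:delta}. Also $\omega_o\le C/s_*+Cv/|X|$. So $L_e\omega_o\beta\le C(|X|+vs_*)\le Cv$.
\end{proof}

\section{The Poincar\'e surfaces}\label{sec:surf}

\subsection{An Integrability Lemma}

We have to show that the conditions of Section~\ref{sec:after} are, up to an arbitrarily small loss in the exponent, independent of the bound on $\cL$.

For a linear map $T:\R^k\to\R^3$ put $\Jac T:=(\det TT^*)^{1/2}$. Inside a fixed ball, the set $\{U\mid|TU+b|\le\eta\}$ has volume at most $C\min(1,\eta^3/\Jac T)$. So for $0<\nu<1$ and every $b\in\R^3$,
\begin{align}\label{eq:lin}
\int_{|U|\le C}|TU+b|^{-3\nu}\,dU\le C(\Jac T)^{-\nu}.
\end{align}
The map $(U,U')\mapsto y\wedge U+y'\wedge U'$ has
\begin{align}\label{eq:jac}
\Jac=(|y|^2+|y'|^2)^{1/2}\,|y\wedge y'|\ge|y|\,|y\wedge y'| .
\end{align}

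\begin{lemma}[Integrability]\label{lem:int}
Let $e$ be an ordinary pair, and let $f$ be adjacent to $e$ or equal to $o$. Put
\[
F_e:=|\cL|^3\,|X_e|\,|W_e|\,L_e^2\,\beta,\qquad F_{e,f}:=|\cL|^3\,(L_e\,\omega_f\,\beta)^2 .
\]
For $0<\nu<1$, the functions $F_e^{-\nu}$ and $F_{e,f}^{-\nu}$ are locally integrable on $\R^{21}$.
\end{lemma}

\begin{proof}
For $y_1,y_2,y_3\in\R^3$ let
\begin{align*}
G(y_1,y_2,y_3)&:=|y_2||y_3|\,|y_1\wedge y_2|\,|y_1\wedge y_3|\,|\det(y_1,y_2,y_3)|\\
&\phantom{:}=|y_1|^3|y_2|^3|y_3|^3\sin^2\vartheta_2\,\sin^2\vartheta_3\,|\sin\varphi| .
\end{align*}
Here $\vartheta_2,\vartheta_3$ are the polar angles of $y_2,y_3$ with respect to $y_1$, and $\varphi$ is the difference of their azimuths. So $G^{-\nu}$ is locally integrable. We integrate over the velocities $(W,w)$ for fixed bounded $X$, and bound the result by $CG^{-\nu}$ in suitable linear coordinates for $X$.

For $F_e$ put $f=o$. In all cases $e$ and $f$ form a forest with three components on the five clusters. Recall that $L_e=|X_e|\omega_e$, and write $W_o=w$. The functions $\omega_e^{-2\nu}$ and $(|W_e|\omega_e^2)^{-\nu}$ are locally integrable in $W_e$, and $\omega_f^{-2\nu}$ is locally integrable in $W_f$, uniformly in $X$.

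\emph{Case 1: at least one of $e,f$ meets $o$.} Use as velocity coordinates $W_e$, $W_f$ and the velocities $U,U'$ of two components relative to the third. Then $\cL=y\wedge U+y'\wedge U'+b$, where $b$ does not depend on $U,U'$. The vectors $y,y'$ are the mass-weighted positions of these two components relative to the total center of mass.

The vectors $X_e,y,y'$ are independent linear combinations of $X_1,X_2,X_3$. To see this, suppose that $X_e=0$ and that the three components have the same center of mass. Up to symmetry there are four possibilities.
\begin{itemize}
\item If $f=o$, then every component is concentrated at a point.
\item If $\{e,f\}=\{\{+,1\},\{-,1\}\}$, the same is true, because $X_+=X_-$.
\item If $e=\{+,1\}$ and $f=\{-,2\}$, then the common center is $0$. Hence $X_2=X_3=0$.
\item If $e\cup f=\{+,1,2\}$, then the common center is $X_-=0$. Hence $X_3=0$ and $M_1X_1+M_2X_2=0$, while one of $X_1$, $X_2$, $X_1-X_2$ vanishes.
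\end{itemize}
In each case $X=0$.

By \eqref{eq:lin} and \eqref{eq:jac}, the velocity integrals of $F_e^{-\nu}$ and $F_{e,f}^{-\nu}$ are bounded by constants times the $(-\nu)$th powers of
\[
|X_e|^3\,|y|\,|y\wedge y'|\,\beta\qquad\text{and}\qquad|X_e|^2\,|y|\,|y\wedge y'|\,\beta^2 ,
\]
respectively. Both expressions are at least $c\,G(y',y,X_e)$. This follows from $|\det(y',y,X_e)|\le|X_e||y\wedge y'|$, from $|y'\wedge X_e|\le C|X_e|$, and from the fact that all wedge products of $X_e,y,y'$ have length at most $C\beta$.

\emph{Case 2: $e\cup f=\{1,2,3\}$.} Use the coordinates $w$, $W_e$, $W_f$ and the velocity $U$ of $\{1,2,3\}$ relative to $O$. Then
\[
\cL=y\wedge U+(\mu_1X_e+\mu_2X_f)\wedge W_e+(\mu_2X_e+\mu_3X_f)\wedge W_f .
\]
Here $y$ is a positive multiple of the position of $\{1,2,3\}$ relative to $O$, the $\mu_k$ depend only on the masses, and $\mu_2\ne0$. Integrate first over $U$ and the component of $W_e$ along $X_e$. This leaves $\omega_e$ and $\omega_f$ fixed, and the corresponding linear map has
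\[
\Jac=|\mu_2|\,|y|\,|\det(X_e,X_f,y)|/|X_e| .
\]
So the velocity integral is bounded by a constant times the $(-\nu)$th power of
\[
|X_e|\,|y|\,|\det(X_e,X_f,y)|\,\beta^2\ge c\,G(X_f,X_e,y).\qedhere
\]
\end{proof}

\subsection{Volume Estimates}

\begin{definition}[The thickened surfaces]
Let $1\le R\le v$. In (i) and (ii) we consider only data with $|X|\le CR$, $|W|+|w|\le Cv$ and $|\cL|\le A+1$.
\begin{enumerate}[(i)]
\item $\cB_1(v,R,\theta)$ is the set of critical data.
\item For $R=v$ and $\theta=v^{-1/10}$, the set $\cB_2(v)$ consists of the data with $\beta\le Cv$ that are critical, or satisfy \eqref{eq:L1}, or satisfy \eqref{eq:L2} for some line through the origin.
\item $\Omega_\varrho(\cB)$ is the set of outgoing states with $|H|\le A$, $|z|\le\varrho$ and data in $\cB$, together with its image under $p\mapsto-p$. We take the union over the finitely many labellings.
\item $\Omega_*(v)$ is the set of crowded states with $\|q\|\le v$, $|H|\le A$ and $|L|\le A$.
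\end{enumerate}
\end{definition}

\begin{proposition}[Volume of the sets of data]\label{prop:data}
For every $\varepsilon>0$,
\[
v^{-8}\vol\cB_1(v,R,\theta)\le Cv^{\varepsilon-2}R^3\,(\theta+R/v),\qquad v^{-8}\vol\cB_2(v)\le Cv^{-1/20}.
\]
\end{proposition}

\begin{proof}
Divide positions by $R$ and velocities by $v$. This divides volumes by $R^9v^{12}$ and maps the data into a fixed ball. In the new variables $|\cL|\le C/(Rv)$. Conditions \eqref{eq:C1} and \eqref{eq:C2} imply, respectively,
\[
F_f\le C\lambda^3(Rv)^{-6}\,\theta\,\beta,\qquad F_{e,f}\le C\lambda^2(Rv)^{-6}\,(R/v)\,\beta^2 .
\]
By Lemma~\ref{lem:int} and Markov's inequality, a set $\{F\le\eta\}$ has volume at most $C\eta^\nu$ in the ball. All our thresholds $\eta$ are at least $v^{-14}$. Choosing $\nu$ close to $1$, we can therefore bound this volume by $Cv^{\varepsilon/2}\eta$. With $\beta\le C$, the first estimate follows.

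For $\cB_2$ we have $\beta\le C/v$ in the new variables. So \eqref{eq:C1}, \eqref{eq:C2} and \eqref{eq:L1} imply, respectively,
\[
F_f\le C\lambda^3v^{-13-1/10},\qquad F_{e,f}\le C\lambda^2v^{-14},\qquad F_{e,o}\le Cv^{-14}.
\]
These data contribute at most $Cv^{21}v^{-13-1/20}$ to $\vol\cB_2$.

For \eqref{eq:L2} we return to the original variables. After enlarging the constants, we may take the line from a fixed $v^{-1}$-net of $Cv^2$ directions. Fix such a line. We have $\cL=\sum_{j=1}^3M_jY_j\wedge W_j$, where the positions $Y_j$ relative to the center of mass are linear coordinates for $X$. As an affine function of $Y^\perp\in\R^6$, the component $\cL^\perp\in\R^2$ has Jacobian at least $c|W^\parallel|^2$. So it confines the bounded variable $Y^\perp$ to a set of volume at most $C|W^\parallel|^{-2}$. The integral of this bound over $\{W^\parallel\in\R^3\mid|W^\parallel|\le Cv\}$ is $Cv$. The variables $Y^\parallel$ and $w^\parallel$ contribute $Cv^4$, and the transverse velocities contribute $C\theta^{-8}$. The total is $Cv^7\theta^{-8}=Cv^{8-1/5}$.
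\end{proof}

\begin{proposition}[Volume of the surfaces]\label{prop:vol}
For measurable $\cB$ and $\varrho>0$,
\[
\frac{\vol\Omega_\varrho(\cB)}{\varrho/v}\le Cv^{-8}\vol\cB,\qquad\frac{\vol\Omega_*(v)}{h}\le Cv^{-2}.
\]
\end{proposition}

\begin{proof}
Use $\xi$, $z$, the $Q_j-O$ and their velocities as linear coordinates. As in \cite[Section 5]{Qua}, we apply the energy condition to the internal velocity of the binary. When all other variables are fixed, $|\dot\xi|^2$ lies in an interval of length $C$ and is at most $C/|\xi|$. So the binary contributes at most
\[
C\int_{|\xi|\le Cv^{-2}}|\xi|^{-1/2}\,d\xi\le Cv^{-5}.
\]
For fixed $(z,\dot z)$, the passage from the $Q_j-O$ and their velocities to $(X,W)$ preserves volume.

Now restrict $dz\,d\dot z$ to the values allowed for outgoing states with $|z|\le\varrho$, and push this measure forward by $(z,\dot z)\mapsto w$. The image is rotation invariant. We have
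\[
|w|^2=|\dot z|^2-2(M_++M_-)/|z|,
\]
and the sine of the angle between $z$ and $\dot z$ is at most $C/(v^2|z|)$. Hence the shell $u\le|w|\le u+du$ has mass at most
\[
C\int_{|z|\le\varrho}(v|z|)^{-2}\,dz\;du\le C\varrho v^{-2}\,du .
\]
Since $u\ge cv$, the image has density at most $C\varrho v^{-4}$. Thus $\vol\Omega_\varrho(\cB)\le C\varrho v^{-9}\vol\cB$.

For a crowded state, the three short pairs form a forest with three components. Choose one particle from each component, and let $y,y'$ be the positions of two of them relative to the third. Together with the three short vectors, these are linear coordinates for $q$.

For fixed $q$, decompose $p=p'+p''$ orthogonally with respect to $K$, with $p''$ in the kernel of $p\mapsto L$. For almost every $q$ this kernel has dimension $12$. By \eqref{eq:jac}, the condition $|L|\le A$ confines $p'$ to a volume $C/(|y||y\wedge y'|)$. The conditions $|H|\le A$ and $K\le v^2/a$ then confine $p''$ to a shell of volume at most $Cv^{10}$. Hence
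\[
\vol\Omega_*(v)\le C\ell^9v^{10}\int_{|y|,|y'|\le Cv}\frac{dy\,dy'}{|y||y\wedge y'|}\le Cv^{-5}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

We consider non-collision singularities that satisfy \eqref{eq:A}. All speeds $v$ below are powers of two. By Lemma~\ref{lem:BC} and Proposition~\ref{prop:vol}, we may discard the orbits that spend the time $h/2$ in $\Omega_*(v)$ for infinitely many $v$. For the remaining orbits, Proposition~\ref{prop:enc} yields an encounter in $I$ whenever \eqref{eq:long} holds, $v(I)$ is large enough, and $\|q\|\le v(I)$ on $I$.

We apply Section~\ref{sec:after} to the orbit itself if $\langle z,\dot z\rangle\ge0$ at the encounter, and to its time reverse otherwise. Below, the encounter always takes place after $T^+/2$, and $\theta\to0$. So the standing assumption of that section holds in both directions.

\emph{Condition (i).} After increasing $\gamma$, we may assume that $\gamma\in(0,3)$ is a fixed rational number and that the lower limit is zero. Then there are arbitrarily small $\sigma\in2^{-\N}$ and times $t$ with
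\[
T^+-t\le\sigma,\qquad\|q(t)\|\le R:=\sigma^{-\gamma}.
\]
Let $t_1>t$ be the time with $\|q(t_1)\|=2R$, and put $I=[t_1-B\sigma,t_1]$ with a constant $B\ge2$. By \eqref{eq:mono}, $\|q\|\le2R$ on $[0,t_1]$. By \eqref{eq:vlow}, $v(I)\ge cR/\sigma$, with $c$ independent of $B$. So \eqref{eq:long} holds if $B$ is large. We obtain an encounter in $I$ at a speed $v\ge cR/\sigma$.

Put $\theta=B'\sigma$ with a large constant $B'$. We claim that all outgoing states given by Lemma~\ref{lem:sep} have critical data. In case (a) we have seen this already. In case (b), non-critical data would give, by Proposition~\ref{prop:free}, a free flight of duration at least $\theta/2$.
\begin{itemize}
\item In the forward direction this is impossible for large $B'$, because at most the time $(B+1)\sigma$ remains.
\item In the backward direction it gives $|z|\ge cv\theta\ge cB'R$ at some time before $t_1$. For large $B'$ this contradicts $\|q\|\le2R$.
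\end{itemize}
So the orbit spends at least the time $c\varrho/v$ in $\Omega_\varrho(\cB_1(v,R,\theta))$, where $\varrho=C\ell$ or $\varrho=2r$. This happens for infinitely many $\sigma$.

By Propositions~\ref{prop:data} and~\ref{prop:vol}, the sum in Lemma~\ref{lem:BC} for this family of sets is at most
\[
C\sum_{\sigma\in2^{-\N}}\ \sum_{v\ge c\sigma^{-1-\gamma}}v^{\varepsilon-2}\sigma^{1-3\gamma}\le C\sum_{\sigma\in2^{-\N}}\sigma^{3-\gamma-\varepsilon(1+\gamma)} .
\]
It is finite for small $\varepsilon$, because $\gamma<3$. Hence these orbits form a null set.

\emph{Condition (ii).} For large $R_1$ choose $t<t_1$ with $\|q(t)\|=R_1$ and $\|q(t_1)\|=2R_1$, and put $I=[T^+/2,t_1]$. As $R_1\to\infty$ we have $t_1-t\to0$, so $v(I)/R_1\to\infty$ by \eqref{eq:vlow}. Thus \eqref{eq:long} holds, and there are encounters with $\|q\|\le v$ at arbitrarily large speeds $v$.

Put $\theta=v^{-1/10}$. By Lemma~\ref{lem:sep} and Corollary~\ref{cor:line}, the orbit spends at least the time $c\varrho/v$ in $\Omega_\varrho(\cB_2(v))$, where $\varrho=C\ell$ or $\varrho=2r$. The sum in Lemma~\ref{lem:BC} is now at most $C\sum_vv^{-1/20}<\infty$. Hence these orbits form a null set as well. \qed

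\begin{remark}[What remains open]\label{rem:end}
For an arbitrary non-collision singularity we know only that $R=o(v)$. The bound of Proposition~\ref{prop:data} may then be almost as large as $v$. Our proof uses the motion on one side of an encounter only. Heuristically, the motion on the other side imposes a further condition, which would more than supply the missing power of $v$. To use it, one would have to relate the incoming and outgoing directions when the binary itself takes part in the encounter. Such a three-body interaction may last very long and may amplify the tidal forces of the distant particles. We have no estimate for this.
\end{remark}

\end{document}
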